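# A short proof of the strong law of large numbers for the asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andjel, Ferrari and Siqueira proved a strong law of large numbers for the exclusion process on $\mathbb Z$ started with different densities on the two sides of the origin, assuming only that the jump law has a finite first moment. We give a short, self-contained proof. It rests on one entropy inequality, used at finite times with summable errors. It requires no ergodic theorem, large deviation estimate, classification of invariant measures or previously known hydrodynamic limit.

## 1. The theorem and its earlier proofs

Let $p$ be a probability distribution on $\mathbb Z$ with
$$M=\sum_z|z|p(z)<\infty,\qquad \alpha=\sum_z zp(z).$$
In the exclusion process $\eta_t\in\{0,1\}^{\mathbb Z}$, a particle at $x$ jumps to $y$ at rate $p(y-x)$ if $y$ is empty. We make no irreducibility assumption.

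Fix $0\le\rho\le\lambda\le1$. If $\alpha>0$, put
$$f(u)=\begin{cases}\lambda,&u<\alpha(1-2\lambda),\\ \frac12(1-u/\alpha),&\alpha(1-2\lambda)\le u\le\alpha(1-2\rho),\\ \rho,&u>\alpha(1-2\rho).\end{cases}$$
If $\alpha\le0$, put $f(u)=\lambda$ for $u<\alpha(1-\lambda-\rho)$ and $f(u)=\rho$ otherwise.

**Theorem 1.** *Let the $\eta_0(x)$ be independent, with mean $\lambda$ for $x\le0$ and mean $\rho$ for $x>0$. For all $u<v$,*
$$\lim_{t\to\infty}\frac1t\sum_{ut\le x\le vt}\eta_t(x)=\int_u^vf(s)\,ds\qquad\text{almost surely.}$$
*If also $\sum_z|z|^{3/2}p(z)<\infty$, the error at time $t$ has $L^2$ norm $O(t^{-1/9})$.*

The first assertion is the main theorem of Andjel, Ferrari and Siqueira [1]. The rate is a by-product of our proof, and we do not claim it is sharp.

### Earlier work

Strong laws for totally asymmetric nearest-neighbour jumps are due to Rost [12] and Seppäläinen [14]. Rezakhanlou [11] proved convergence in probability for finite-range $p$ and general initial profiles. We know of two routes to the strong law for general $p$.

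* The proof in [1] builds on Benassi and Fouque [7]. It applies the subadditive ergodic theorem to a process with four classes of particles, started from a stationary coupling. It transfers the result to the product measure by a comparison with independent random walks. It then identifies the limit using the local equilibrium theorem of Andjel and Vares [2].
* Bahadoran, Guiol, Ravishankar and Saada [4, Section 3] avoid subadditivity and treat a much larger class of irreducible attractive systems; see also [5, 6]. They use the classification of translation-invariant stationary measures, a space-time ergodic theorem, and large deviations for empirical measures. The recent paper [13] follows the same route for a related model.

### What is new

We deduce the theorem from a single estimate, Proposition 3, which supplies both the upper and the lower bound. We prove that estimate at finite times, with errors that are summable along $t=n^9$. The existence of the almost sure limit and its value therefore come from one computation, and no limiting measure has to be extracted or identified. The only facts about exclusion that we quote are its construction and the invariance of Bernoulli measures.

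Working with currents, comparing them with equilibrium currents, and writing the limit as a maximum are ideas from [2–5]. Lemma 4 is a version of the entropy production bound of Guo, Papanicolaou and Varadhan [9], developed in infinite volume by Fritz [8]. Step 2 of Section 4 is an elementary quantitative form of the one-block estimate of [9]. We prove everything we use from these sources.

## 2. Reduction to one estimate

### Construction

For each pair $x\ne y$, place arrows from $x$ to $y$ at the times of an independent Poisson process of rate $p(y-x)$. A particle follows an arrow if its target is empty. All our processes use the same arrows, which are independent of the initial configurations.

Arrows cross a given bond $(x,x+1)$ at total rate $M$, so the bond is uncrossed up to time $t$ with probability $e^{-Mt}>0$. By Fatou's lemma and Kolmogorov's zero–one law, there are almost surely, for every $t$, uncrossed bonds arbitrarily far to the left and to the right. They cut $\mathbb Z$ into finite pieces, on which the evolution is well defined.

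Write $\eta^{xy}$ for $\eta$ with the values at $x$ and $y$ exchanged, and set $(\tau_k\eta)(x)=\eta(x+k)$. We use three standard facts [10, Chapter VIII].

* The construction preserves the coordinatewise order of configurations.
* Bernoulli product measures of constant density are invariant.
* If $F$ depends on finitely many sites, then
$$\frac d{ds}\mathbb EF(\eta_s)=\sum_{x,y}p(y-x)\,\mathbb E\Big[\eta_s(x)(1-\eta_s(y))\big(F(\eta_s^{xy})-F(\eta_s)\big)\Big].\tag{1}$$

Let $(U_x)$ be independent uniform variables on $(0,1)$. For $r\in[0,1]$, let $\xi^r_t$ be the stationary process started from $\xi_0^r(x)=\mathbf 1\{U_x\le r\}$.

### Heights

Define the height $h_t=h_t^\eta$ as follows. Set $h_0(0)=0$ and $h_0(x-1)-h_0(x)=\eta_0(x)$. Let $h_t(x)-h_0(x)$ be the number of particle jumps across $(x,x+1)$ to the right, minus the number to the left, up to time $t$. For real $y$, write $h_t(y)=h_t(\lfloor y\rfloor)$. Conservation of particles gives
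$$h_t(y)-h_t(y')=\sum_{y<x\le y'}\eta_t(x)\qquad(y\le y').\tag{2}$$

**Lemma 2.** *If $\eta_0\ge\xi_0$ on $\{x\le0\}$ and $\eta_0\le\xi_0$ on $\{x>0\}$, then $h^\eta_t\ge h^\xi_t$ for all $t$.*

*Proof.* Start a third process from $\zeta_0=\min(\eta_0,\xi_0)$. By order preservation and (2), both $h_t^\eta-h_t^\zeta$ and $h_t^\xi-h_t^\zeta$ are nonincreasing in $x$. At time $0$, the first vanishes on $x\ge0$ and the second on $x\le0$. Heights at uncrossed bonds do not change. So at time $t$ the first has zeros arbitrarily far to the right, and the second has zeros arbitrarily far to the left. Hence $h_t^\eta-h_t^\zeta\ge0\ge h_t^\xi-h_t^\zeta$. ∎

Put
$$g_u(r)=\alpha r(1-r)-ur.$$
This is the mean current at density $r$ seen by an observer moving with velocity $u$.

**Proposition 3.** *Let $0\le a\le b\le1$ and $u\in\mathbb R$. If $\xi_0^a\le\eta_0\le\xi_0^b$, then*
$$\operatorname{dist}\Big(\frac{h_t(ut)}t,\;g_u([a,b])\Big)\longrightarrow0\qquad\text{almost surely.}$$
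*If $\sum_z|z|^{3/2}p(z)<\infty$, this distance has $L^2$ norm $O(t^{-1/9})$.*

### Proof of Theorem 1 from Proposition 3

Let $H(u)=\max_{\rho\le r\le\lambda}g_u(r)$. The maximum is attained at $r=f(u)$. Indeed, for $\alpha>0$, $g_u$ is a concave parabola with vertex at $\frac12(1-u/\alpha)$. For $\alpha\le0$ it is convex, and
$$g_u(\lambda)-g_u(\rho)=(\lambda-\rho)\big(\alpha(1-\lambda-\rho)-u\big).$$
The inequalities $H(u)\ge g_u(f(v))$ and $H(v)\ge g_v(f(u))$ give
$$(v-u)f(v)\le H(u)-H(v)\le(v-u)f(u).$$
Summing over finer and finer partitions of $[u,v]$ yields $H(u)-H(v)=\int_u^vf$.

Realize $\eta_0$ as $\xi_0^\lambda$ on $x\le0$ and $\xi_0^\rho$ on $x>0$. Proposition 3 with $[a,b]=[\rho,\lambda]$ gives
$$\limsup_{t\to\infty}\frac{h_t(ut)}t\le H(u)\qquad\text{a.s.}$$
Now take $r=f(u)$. Lemma 2, followed by Proposition 3 for $\xi^r$ with $a=b=r$, gives
$$\frac{h_t(ut)}t\ \ge\ \frac{h_t^{\xi^r}(ut)}t\ \longrightarrow\ g_u(r)=H(u)\qquad\text{a.s.}$$
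Thus $h_t(ut)/t\to H(u)$ almost surely, and the same holds at $v$. By (2), the sum in Theorem 1 differs from $h_t(ut)-h_t(vt)$ by at most $1$. This proves the strong law.

The rate follows because $|h_t(ut)/t-H(u)|$ is at most the larger of the two distances to which we applied Proposition 3. ∎

## 3. An entropy inequality

Let $\Lambda$ be a finite interval of $\mathbb Z$, and let $\mu_s$ be the law of $\eta_s$ restricted to $\Lambda$. For $x,y\in\Lambda$, let
$$\delta_s(x,y)=\frac12\sum_{\zeta\in\{0,1\}^\Lambda}|\mu_s(\zeta^{xy})-\mu_s(\zeta)|.$$
This is the total variation distance between $\mu_s$ and its image under the exchange of $x$ and $y$.

**Lemma 4.** *For any initial law and any $T>0$,*
$$\int_0^T\sum_{x,y\in\Lambda}p(y-x)\,\delta_s(x,y)^2\,ds\le8\big(|\Lambda|+3MT\big).$$

*Proof.* Put $\phi_s=\frac12(\mu_s+2^{-|\Lambda|})$, which is strictly positive. It is the marginal on $\Lambda$ of the exclusion process started from an equal mixture of the given initial law and the Bernoulli measure of density $\frac12$. Let $\mathbb E_s$ denote expectation over the configuration $\eta$ of that process at time $s$.

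The function $S(s)=\sum_\zeta\phi_s(\zeta)\log\phi_s(\zeta)$ takes values in $[-|\Lambda|\log2,\,0]$. By (1),
$$S'(s)=\sum_{x,y\in\mathbb Z}p(y-x)E_{xy},\qquad E_{xy}=\mathbb E_s\Big[\eta(x)(1-\eta(y))\log\frac{\phi_s(\eta^{xy}|_\Lambda)}{\phi_s(\eta|_\Lambda)}\Big].$$
Pairs with both sites outside $\Lambda$ contribute nothing.

Suppose exactly one of $x,y$ lies in $\Lambda$, and let $\zeta'$ be $\zeta$ with that site flipped. Since $\log w\le w$, we have $E_{xy}\le\sum_\zeta\phi_s(\zeta')=1$. Each such pair crosses one of the two boundary bonds of $\Lambda$, so these pairs contribute at most $2M$.

Suppose $x,y\in\Lambda$. For $P,Q>0$,
$$P\log\frac QP\le2\sqrt{PQ}-2P=(Q-P)-(\sqrt Q-\sqrt P)^2.$$
Take $P=\phi_s(\zeta)$ and $Q=\phi_s(\zeta^{xy})$, and sum over those $\zeta$ with $\zeta(x)=1$ and $\zeta(y)=0$. Writing $e(x)=\mathbb E_s\eta(x)$, we have
$$\sum(Q-P)=e(y)-e(x),\qquad\sum|Q-P|=\tfrac12\delta_s(x,y),\qquad\sum(\sqrt Q+\sqrt P)^2\le2.$$
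Cauchy–Schwarz gives $\sum(\sqrt Q-\sqrt P)^2\ge\frac18\delta_s(x,y)^2$. Therefore
$$E_{xy}\le e(y)-e(x)-\tfrac18\delta_s(x,y)^2.$$
For fixed $z=y-x$, the sum of $e(y)-e(x)$ over $x,y\in\Lambda$ telescopes and is at most $|z|$. Altogether,
$$S'(s)\le3M-\frac18\sum_{x,y\in\Lambda}p(y-x)\,\delta_s(x,y)^2.$$
Integrating over $[0,T]$ proves the lemma. ∎

## 4. Proof of Proposition 3

For a large integer $n$, choose a block length, a strip width and a time:
$$\ell=n^2,\qquad L=n^8,\qquad T=n^9.$$
Constants in $O(\cdot)$ depend only on $p$ and $u$. Call a sequence of random variables $X_n$ *small* if $\|X_n\|_2=O(1/n)$. A small sequence tends to $0$ almost surely, because $\mathbb E\sum_nX_n^2<\infty$.

For a bounded function $F$ of the configuration, define its average over a strip that follows the observer:
$$\langle F\rangle=\frac1{TL}\int_0^T\!\!\int_{us}^{us+L}F(\tau_{\lfloor y\rfloor}\eta_s)\,dy\,ds,\qquad\bar\mu(F)=\mathbb E\langle F\rangle.$$
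Then $\bar\mu$ is a probability measure on configurations. By Jensen's inequality,
$$\|\langle F\rangle\|_2^2\le\bar\mu(F^2).\tag{3}$$
Shifting the inner integral shows that
$$|\langle F\circ\tau_k\rangle-\langle F\rangle|\le|k|/L\qquad\text{if }0\le F\le1.\tag{4}$$

### Step 1. The height is an average of the current

The drift of $h_s(x)$ is $j(\tau_x\eta_s)$, where
$$j(\eta)=\sum_{x\le0<y}\Big[p(y-x)\eta(x)(1-\eta(y))-p(x-y)\eta(y)(1-\eta(x))\Big].$$
Consider the averaged height $A_s=\frac1L\int_{us}^{us+L}h_s(y)\,dy$. Between its jumps, (2) shows that for almost every $s$,
$$A_s'=\frac uL\big(h_s(us+L)-h_s(us)\big)=-\frac uL\int_{us}^{us+L}\eta_s(\lfloor y\rfloor)\,dy+O(1/L).$$

The sum of its jumps up to time $T$ is $T\langle j\rangle+N_T$, where the martingale $N$ is the compensated sum of jumps. Each height jumps by $\pm1$ at rate at most $M$. So the jumps $\Delta$ of $A$ satisfy $|\Delta|\le1$, and at each time
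$$\sum\text{rate}\cdot\Delta^2\le\sum\text{rate}\cdot|\Delta|\le M.$$
Hence $\mathbb EN_T^2\le MT$.

Finally, (2) gives $|A_0|\le L$ and $|A_T-h_T(uT)|\le L$. Since $L/T=1/n$, we obtain
$$\frac{h_T(uT)}T=\langle j\rangle-u\langle\eta(0)\rangle+\text{small}.\tag{5}$$

### Step 2. A product of two occupations averages to the squared density

Let $d\ge1$ be the greatest common divisor of the support of $p$. (If $p(0)=1$, take $d=1$; this step is then vacuous.) Put
$$m(\eta)=\frac1\ell\sum_{i=1}^\ell\eta(id),\qquad q_z(\eta)=\frac1\ell\sum_{i=1}^\ell\eta(id)\,\eta(id+z).$$
We claim that, uniformly over $0<|z|\le\ell$ with $p(z)>0$,
$$\bar\mu\big((m^2-q_z)^2\big)=O(n^{-2}).\tag{6}$$

Let $B=[-T,T]\cap\mathbb Z$. For $x,y\in B$, let $\bar\delta(x,y)$ be the total variation distance between the marginal of $\bar\mu$ on $B$ and its image under the exchange of $x$ and $y$. Take $\Lambda=\{x:|x|\le(|u|+3)T\}$. It contains $\lfloor y\rfloor+B$ for every point $(s,y)$ of the strip. If $x,x+k\in B$ and $p(k)>0$, then convexity and Lemma 4 give
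$$\bar\delta(x,x+k)^2\le\frac1{TL}\int_0^T\sum_{w:\;w,w+k\in\Lambda}\delta_s(w,w+k)^2\,ds=O\Big(\frac1{p(k)L}\Big).\tag{7}$$

Fix a finite subset $K$ of the support of $p$ with greatest common divisor $d$, and let $I=d\mathbb Z\cap[-2d\ell,2d\ell]$. Any two sites of $I$ are joined by a self-avoiding path of $O(\ell)$ steps from $\pm K$. For large $n$, this path stays in $B$. The exchange of its endpoints is a product of $O(\ell)$ exchanges along its steps. Total variation distance is preserved when the same permutation is applied to both measures, so the triangle inequality and (7) give
$$\bar\delta(x,y)=O(\ell/\sqrt L)=O(n^{-2})\qquad(x,y\in I).$$

Any four-element subset of $I$ can be carried to any other by at most four exchanges. Hence there is a number $c_n$ such that
$$\bar\mu\big(\eta(x_1)\eta(x_2)\eta(x_3)\eta(x_4)\big)=c_n+O(n^{-2})$$
for all distinct $x_1,\dots,x_4\in I$.

Each of $m^4$, $m^2q_z$ and $q_z^2$ expands as an average of products over four sites of $I$. The four sites are distinct in all but a fraction at most $6/\ell$ of the terms. So each of the three has $\bar\mu$-mean $c_n+O(n^{-2})$. In $m^4-2m^2q_z+q_z^2$ the constants $c_n$ cancel, which proves (6).

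### Step 3. The current is close to $g_u([a,b])$

The part of $j$ due to jumps of displacement $z$ is $zp(z)$ times an average of $|z|$ translates of $\eta(0)(1-\eta(z))$, each by at most $|z|$ sites. If $|z|\le\ell$, then (4) shows that each translate has strip average $\langle m-q_z\rangle+O(\ell/L)$. If $|z|>\ell$, we use only that this strip average and $\langle m-m^2\rangle$ both lie in $[0,1]$. Also $\langle\eta(0)\rangle=\langle m\rangle+O(\ell/L)$, again by (4).

Set $\varepsilon_n=\sum_{|z|>\ell}|z|p(z)$. These observations give
$$\big|\langle j\rangle-u\langle\eta(0)\rangle-\langle g_u(m)\rangle\big|\le\varepsilon_n+\sum_{|z|\le\ell}|z|p(z)\,\big|\langle m^2-q_z\rangle\big|+O(\ell/L).\tag{8}$$
The last two terms are small, by (3), (6) and $M<\infty$.

Let $\hat m$ be the point of $[a,b]$ nearest to $m$. For every $s$ and $k$,
$$m(\tau_k\xi^a_s)\le m(\tau_k\eta_s)\le m(\tau_k\xi^b_s).$$
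The outer terms are averages of $\ell$ independent Bernoulli variables, with means $a$ and $b$ respectively. Adding their variances gives $\bar\mu((m-\hat m)^2)\le1/\ell$. Since $g_u$ is Lipschitz on $[0,1]$, (3) shows that $\langle g_u(m)\rangle-\langle g_u(\hat m)\rangle$ is small.

The set $\Gamma=g_u([a,b])$ is a compact interval, so it contains the average $\langle g_u(\hat m)\rangle$. Together with (5) and (8), this yields
$$\operatorname{dist}\big(h_T(uT)/T,\;\Gamma\big)\le\varepsilon_n+\text{small}.\tag{9}$$

### Step 4. All times

Let $T'=(n+1)^9$, so that $T'-T=O(n^8)$. Let $C_n$ count the arrows that cross the bond $(\lfloor uT\rfloor,\lfloor uT\rfloor+1)$ during $[T,T']$. It is Poisson with mean $M(T'-T)$, so $C_n/T$ is small. By (2), for all $t\in[T,T']$,
$$|h_t(ut)-h_T(uT)|\le C_n+|u|(T'-T)+1.$$
Since $\Gamma$ is bounded, it follows that
$$\operatorname{dist}\big(h_t(ut),\,t\Gamma\big)\le\operatorname{dist}\big(h_T(uT),\,T\Gamma\big)+C_n+O(n^8).$$
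Dividing by $t\ge T$ and using (9), we conclude that
$$\sup_{n^9\le t\le(n+1)^9}\operatorname{dist}\big(h_t(ut)/t,\;\Gamma\big)\le\varepsilon_n+\text{small}.$$
The deterministic term $\varepsilon_n$ tends to $0$ because $M<\infty$, and the small term tends to $0$ almost surely. If $\sum_z|z|^{3/2}p(z)<\infty$, then $\varepsilon_n=O(\ell^{-1/2})=O(1/n)$, which gives the $L^2$ bound $O(t^{-1/9})$. This proves Proposition 3, and with it Theorem 1. ∎

## References

1. E. Andjel, P. A. Ferrari, A. Siqueira, *Law of large numbers for the simple exclusion process*, Stochastic Process. Appl. 113 (2004), 217–233. Preprint (2003): *Law of large numbers for the asymmetric simple exclusion process*.
2. E. D. Andjel, M. E. Vares, *Hydrodynamic equations for attractive particle systems on $\mathbb Z$*, J. Stat. Phys. 47 (1987), 265–288; correction, 113 (2003), 379–380.
3. C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada, *A constructive approach to Euler hydrodynamics for attractive processes. Application to $k$-step exclusion*, Stochastic Process. Appl. 99 (2002), 1–30.
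4. C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada, *Strong hydrodynamic limit for attractive particle systems on $\mathbb Z$*, Electron. J. Probab. 15 (2010), 1–43; arXiv:0804.2345.
5. C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada, *Euler hydrodynamics for attractive particle systems in random environment*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014), 403–424; arXiv:1201.2160.
6. C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada, *Constructive Euler hydrodynamics for one-dimensional attractive particle systems*, arXiv:1701.07994.
7. A. Benassi, J.-P. Fouque, *Hydrodynamical limit for the asymmetric simple exclusion process*, Ann. Probab. 15 (1987), 546–560.
8. J. Fritz, *On the diffusive nature of entropy flow in infinite systems: remarks to a paper by Guo–Papanicolau–Varadhan*, Comm. Math. Phys. 133 (1990), 331–352.
9. M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988), 31–59.
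10. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
11. F. Rezakhanlou, *Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$*, Comm. Math. Phys. 140 (1991), 417–448.
12. H. Rost, *Non-equilibrium behaviour of a many particle process: density profile and local equilibria*, Z. Wahrsch. Verw. Gebiete 58 (1981), 41–53.
13. E. Saada, F. Sau, A. Shapira, *Hydrodynamic limit of the directed exclusion process*, arXiv:2604.08154 (2026).
14. T. Seppäläinen, *Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process*, Ann. Probab. 27 (1999), 361–415.
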